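\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\eps{\varepsilon}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\cS{\mathcal S}
\def\cJ{\mathcal J}
\def\cI{\mathcal I}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\T{\mathbb T}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[The density of self-approximations]
{The density of self-approximations of Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_1,\dots,d_m$ be distinct nonzero real numbers and let $\K$ be a compact
subset of the half-plane $\sigma>1/2$. We prove that the real numbers $\tau$
for which the shifts $L(s+id_j\tau,\chi)$ are within $\eps$ of one another on
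$\K$ have density $\exp(-(\kappa+o(1))\log^2(1/\eps))$ as $\eps\to0$. The
constant $\kappa$ is explicit. If the $|d_j|$ are distinct, it is $m-1$ times
the Green capacity of $\K$ in the half-plane. If one parameter is zero and
$\chi$ is nonprincipal, then the same formula, for a single set of positive
capacity, is equivalent to the Riemann hypothesis for $L(s,\chi)$.
\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, let $\chi$ be a Dirichlet character modulo $q$, and let
$L(s,\chi)$ be the continuation of the series $\sum_{n\ge1}\chi(n)n^{-s}$. Fix
real numbers $d_1,\dots,d_m$, where $m\ge2$, and a nonempty compact subset $\K$
of the half-plane $\mathcal H=\{\sigma>1/2\}$. We denote by $\underline D(\eps)$
and $\overline D(\eps)$ the lower and the upper limit, as $T\to\infty$, of
\[
\frac1T\meas\Big\{\tau\in[0,T]:\max_{1\le j,k\le m}\max_{s\in\K}
|L(s+id_j\tau,\chi)-L(s+id_k\tau,\chi)|<\eps\Big\}.
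\]

The classical case is $(d_1,d_2)=(0,1)$. For nonprincipal $\chi$, Bohr
\cite{bohr} characterized the Riemann hypothesis for $L(s,\chi)$ by almost
periodicity in $\mathcal H$. For every $\chi$, Bagchi \cite{bag} characterized
it by the inequality
\begin{equation}\label{pos}
\underline D(\eps)>0\quad\text{for all $\eps>0$ and all $\K$ in the strip }
1/2<\sigma<1 .
\end{equation}

For nonzero parameters, (\ref{pos}) can be attacked unconditionally. Nakamura
\cite{nak} obtained it for algebraic $d_j$ that are linearly independent over
$\mathbb Q$, and Pa\'nkowski \cite{pan09} for $m=2$ and irrational $d_2/d_1$.
The main theorem of Garunk\v stis \cite{gar} asserts it for all nonzero
algebraic $d_j$. The same paper shows that $\underline D(\eps)=\overline D(\eps)$
outside a countable set of $\eps$. A gap in the proof of positivity was pointed
out in \cite{np12}, and the case $m=2$ was completed by Pa\'nkowski
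\cite{pan16}. Recently Pa\'nkowski \cite{pan26} proved (\ref{pos}) for the
Riemann zeta-function and arbitrary nonzero real $d_1,\dots,d_m$.

These theorems do not say how large the density is. Explicit lower bounds in
Voronin's universality theorem are due to Good \cite{good} and Garunk\v stis
\cite{gar03}, and a rate of convergence in $T$ is due to Lamzouri, Lester and
Radziwi\l\l\ \cite{llr}. Nakamura and Pa\'nkowski \cite{np17} gave an effective
form of self-approximation. Here we find the asymptotic behaviour of
$\log\underline D(\eps)$ and $\log\overline D(\eps)$.

The Green function of $\mathcal H$ is $g(s,w)=\log|(s+\bar w-1)/(s-w)|$. The
{\it Green capacity} of $\K$ is defined by
\begin{equation}\label{cap}
\frac1{\capa\K}=\inf_\mu\iint g\,d\mu\,d\mu
=\lim_{r\to\infty}\frac1{r^2}\min_{s_1,\dots,s_r\in\K}\sum_{i\ne j}g(s_i,s_j),
\end{equation}
where $\mu$ runs over the probability measures on $\K$ (see
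\cite[Chapter III]{tsu}). It is positive unless $\K$ is polar. Minimizing
points $s_1,\dots,s_r$ are called Fekete points of order $r$. We write $\K^*$
for the union of $\K$ and its reflection in the real axis.

\begin{Theorem}\label{th}
Let $d_1,\dots,d_m$ be distinct nonzero real numbers, let $\chi$ be any
Dirichlet character, and let $\K\subset\mathcal H$ be compact. Then, as
$\eps\to0$, both $\underline D(\eps)$ and $\overline D(\eps)$ are of the form
\begin{equation}\label{law}
\exp\Big(-(\kappa+o(1))\log^2\frac1\eps\Big).
\end{equation}
Here $\kappa=(m-1)\capa\K$, with one exception. If $\chi$ is real and there are
$m_0\ge1$ pairs $\{d,-d\}$ among the $d_j$, then
\[
\kappa=(m-2m_0)\capa\K+\Big(m_0-\frac12\Big)\capa\K^* .
\]
\end{Theorem}

Since $\underline D$ is nondecreasing, Theorem \ref{th} contains (\ref{pos})
for all characters and all nonzero parameters. It also shows that linear
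relations among the $d_j$, other than $d_j=-d_k$, do not affect the main term.
The next theorem allows a zero parameter.

\begin{Theorem}\label{th2}
Let $d_1=0$, let $|d_1|,\dots,|d_m|$ be distinct, and let $\K\subset\mathcal H$
be a compact set of positive capacity. If $\chi$ is nonprincipal and
$L(s,\chi)$ has no zeros in $\mathcal H$, then $\underline D(\eps)$ and
$\overline D(\eps)$ are of the form (\ref{law}) with $\kappa=(m-1)\capa\K$.
Otherwise there is $\delta>0$ such that
$\overline D(\eps)\le\exp(-\log^{2+\delta}(1/\eps))$ for all small $\eps$.
\end{Theorem}

The set $\K$ may lie in $\sigma>1$, where $L(s,\chi)$ is almost periodic
without any hypothesis. So the frequency of the almost periods on one such set
decides the Riemann hypothesis for a nonprincipal character.

A disc with centre $s_0$ and radius $r$ is a set $\{g(\cdot,w)\ge a\}$ with
$\cosh a=(\re s_0-1/2)/r$, and its capacity is $1/a$. This gives the following
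special case.

\begin{Corollary}\label{cor}
Let $0<r<\re s_0-1/2$ and let $d\ne0,\pm1$ be real. The lower and the upper
density of the $\tau$ with
$\max_{|s-s_0|\le r}|L(s+i\tau,\chi)-L(s+id\tau,\chi)|<\eps$ are
\[
\exp\bigg(-\frac{(1+o(1))\log^2(1/\eps)}
{\operatorname{arcosh}((\re s_0-1/2)/r)}\bigg).
\]
For $d=0$ this holds if and only if $\chi$ is nonprincipal and $L(s,\chi)$
satisfies the Riemann hypothesis.
\end{Corollary}

Laws of the shape (\ref{law}) are familiar for small deviations of analytic
Gaussian processes \cite{kl,ailz}, and capacity governs the widths of classes of
analytic functions \cite{wid}. Our random variables are not Gaussian, and the
main difficulty is the lower bound. We fix the phases of a few primes and then
move all the other phases at once, by a fixed point argument.

Several ingredients come from earlier work. The random Euler product is that of
Bagchi \cite{bagdis}, and the use of Emsalem's theorem is taken from
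Pa\'nkowski \cite{pan26}. Replacing exponential sums by polynomials goes back
to the proof of Voronin's theorem. Our choice of the fixed primes in
Theorem \ref{th} is a form of outlier removal (compare \cite{dv}).
Section \ref{seclem} contains the lemmas, and Section \ref{secproof} deduces
the theorems from them.

\section{Lemmas}\label{seclem}

Throughout, the $d_j$ are as in Theorem \ref{th} or Theorem \ref{th2}. The
positive constants $c,C$ and all implied constants may depend on $\chi$, $\K$
and the $d_j$. The parameter $N$ tends to infinity, and $f\lesssim g$ means
$f\le(\log N)^Cg$. We write $\|f\|_{\K}$ for the maximum of $|f|$ on $\K$, and
we identify quadratic forms with symmetric matrices.

Let $\beta=(\beta_1,\dots,\beta_l)$ be a basis of the additive group generated
by the $d_j$. Then $d_j=a_j\cdot\beta$ with distinct $a_j\in\mathbb Z^l$. Let
$\T=\mathbb R/2\pi\mathbb Z$. Given $\theta_p\in\T^l$ for each prime $p$, put
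\[
Z_j(s)=\sum_p\sum_{k\ge1}\frac{\chi(p)^ke^{ika_j\cdot\theta_p}}{kp^{ks}},
\qquad L_j=e^{Z_j}\qquad(d_j\ne0).
\]
If $d_1=0$, we put $L_1=L(\cdot,\chi)$ and, by convention, $Z_1=0$. Let
$\xi=\max_{j,k}\|L_j-L_k\|_\K$.

\begin{Lemma}\label{model}
There are $p_0\ge q$ and a closed subgroup $\Gamma$ of $\prod_{p\le p_0}\T^l$
such that the Haar probability measure $\PP$ on
$\Gamma\times\prod_{p>p_0}\T^l$ satisfies
\[
\PP(\xi<\eps)\le\underline D(\eps)\le\overline D(\eps)\le\PP(\xi\le\eps).
\]
For every closed disc $\Delta\subset\mathcal H$ there is $\delta>0$ such that,
for large $N$,
\begin{equation}\label{tail}
\PP\big(\max_j\|Z_j\|_\Delta>N^{1-\delta}\big)\le\exp(-N^{2+\delta}).
\end{equation}
\end{Lemma}

\begin{proof}
The hyperplane $\beta\cdot z=0$ in $\mathbb C^l$ has no nonzero rational point.
By Emsalem's theorem \cite[Corollary 11.10]{wal}, the points of such a
hyperplane whose coordinates are logarithms of algebraic numbers form a
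finite-dimensional space over $\mathbb Q$. Hence, as in \cite{pan26}, there is
$p_0$ such that every finite relation $\sum_p(n_p\cdot\beta)\log p=0$ with
$n_p\in\mathbb Z^l$ has $n_p=0$ for $p>p_0$.

By the Kronecker--Weyl theorem, the curve $(-\tau\beta\log p)_{p\le y}$ is then
uniformly distributed in a group $\Gamma\times\prod_{p_0<p\le y}\T^l$. As
$y\to\infty$, the Euler products over $p\le y$ approximate
$L(s+id_j\tau,\chi)$, for $d_j\ne0$, in mean square with respect to the norm
$\|\cdot\|_\K$. This is the usual consequence of Carlson's theorem and Cauchy's
formula (see \cite{steu}). The series $Z_j$ converge locally uniformly in
$\mathcal H$ almost surely. So the shifts converge jointly in distribution to
$(L_j)$, which proves the first claim.

Surround $\Delta$ by a circle in $\sigma\ge1/2+\delta$, where $0<\delta<1/2$.
There the terms of $Z_j$ with $k\ge2$ or $p\le N^2$ contribute
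$O(N^{1-2\delta})$. By Hoeffding's inequality, the remaining sum $\tilde Z$
satisfies $\E\exp(cN^{4\delta}|\tilde Z(s)|^2)\le2$ on the circle. Cauchy's
formula and Jensen's inequality give the same bound for $\|\tilde Z\|_\Delta$,
with a smaller $c$. Now (\ref{tail}) follows from Markov's inequality.
\end{proof}

We next pass to finitely many points. Fix a closed disc
$\Delta\subset\mathcal H$ with $\K$ in its interior. There is a set
$\cS\subset\K$ of $O(N)$ points such that
\begin{equation}\label{sample}
\|f\|_\K\ll N\|f\|_{\cS}+e^{-N}\|f\|_\Delta
\end{equation}
for all $f$ holomorphic on $\Delta$. For finite $\K$ take $\cS=\K$. Otherwise
approximate $f$ on $\K$ within $e^{-2N}\|f\|_\Delta$ by a Taylor polynomial of
degree $O(N)$. Then interpolate this polynomial at points of $\K$ which maximize
the modulus of the Vandermonde determinant. The Lagrange basis polynomials are
bounded by $1$ on $\K$, and (\ref{sample}) follows.

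We add $O(N)$ points of $\K$ to $\cS$, so that $\cS$ contains Fekete points of
$\K$ of order $[N\capa\K]$ and $\cS^*$ contains Fekete points of $\K^*$ of
order $[N\capa\K^*]$. Put
\[
Y=e^N\big(Z_j(s)-Z_1(s)\big)_{2\le j\le m,\ s\in\cS}=\sum_p\Phi_p(\theta_p),
\]
where $\Phi_p$ collects the terms belonging to $p$. We regard $Y$ as a vector of
the Euclidean space $\mathbb R^n$, where $n=2(m-1)|\cS|\ll N$. Each $\Phi_p$ has
mean zero on $\T^l$.

For $u=(u_{j,s})$ in this space define
\[
G_j(z)=e^N\sum_{s\in\cS}\bar u_{j,s}e^{(1/2-s)z}\quad(j\ge2),\qquad
G_1=-G_2-\dots-G_m .
\]
If $d_1=0$, we delete the index $1$. In the exceptional case of
Theorem \ref{th}, for each pair with $d_{j'}=-d_j$ we delete $j'$ and replace
$G_j(z)$ by $G_j(z)+\overline{G_{j'}(\bar z)}$. In that case we number the $d_j$
so that $1$ is the retained index of a pair. Let $\cJ$ be the set of retained
indices and let $G=(G_j)_{j\in\cJ}$. Then $G$ is real-linear in $u$, and
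\begin{equation}\label{phi}
\phi_p(\theta):=\langle u,\Phi_p(\theta)\rangle
=\re\sum_{k\ge1}\frac{\chi(p)^k}{kp^{k/2}}\sum_{j\in\cJ}G_j(k\log p)
e^{ika_j\cdot\theta}.
\end{equation}
Since $\K$ is a compact subset of $\mathcal H$,
\begin{equation}\label{crude}
|G(x+z)|\le e^{2N-cx+C|z|}|u|\qquad(x\ge0,\ z\in\mathbb C).
\end{equation}
Finally, put
\begin{gather*}
Q_y(u)=\int_y^\infty|G(x)|^2dx,\qquad\|u\|_y^2=|u|^2+Q_y(u),\\
y_0=\log^3N,\qquad P=e^{y_0},\qquad W=\sqrt{Ny_0},\qquad X=e^{C_0N}.
\end{gather*}
The constant $C_0$ is taken so large that the sums over $p>X$ discarded below
are exponentially small. In particular
$\sum_{p>X}\E|\Phi_p|^2\log p\le e^{-N}$.

\begin{Lemma}\label{det}
We have $\frac12\log\det(\Id+Q_0)=(\kappa+o(1))N^2$.
\end{Lemma}

\begin{proof}
For $h\in L^2(0,\infty)$ let $\hat h(s)=\int_0^\infty h(x)e^{(1/2-s)x}dx$. For a
finite set $\mathcal T\subset\mathcal H$ let
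$\Pi_{\mathcal T}h=e^N(\hat h(s))_{s\in\mathcal T}$. Then
$\Pi_{\mathcal T}\Pi_{\mathcal T}^*$ is the matrix $(e^{2N}/(s+\bar w-1))$. Let
$\mathcal T$ be $\cS$ or $\cS^*$. Expanding in principal minors and using
Cauchy's determinant formula, we get
\[
\det\nolimits_{\mathbb C}(\Id+\Pi_{\mathcal T}\Pi_{\mathcal T}^*)
=\sum_{\mathcal U\subset\mathcal T}\exp\Big(2N|\mathcal U|
-\sum_{s,w\in\mathcal U,\ s\ne w}g(s,w)+O(N)\Big).
\]
There are $e^{O(N)}$ terms. The maximum of $2Nr-r^2/a$ is $aN^2$, attained at
$r=aN$. By (\ref{cap}) and the choice of $\cS$, the logarithm of this
determinant is therefore $(\capa\K+o(1))N^2$ for $\mathcal T=\cS$, and
$(\capa\K^*+o(1))N^2$ for $\mathcal T=\cS^*$. The real determinant is the square
of the complex one.

Now $Q_0=\Pi\Pi^*$ for the real-linear map
\[
\Pi:(h_j)_{j\in\cJ}\mapsto\big(\Pi_{\cS}(h_j-h_1)\big)_{2\le j\le m},
\]
where $h_1=0$ if $d_1=0$, and $h_{j'}=\bar h_j$ for a deleted member of a pair.
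The nonzero eigenvalues of $Q_0$ are those of the form $|\Pi h|^2$. We may
replace this form by a comparable one, and we may take the $h_j-h_1$
$(j\ne1)$ as new variables. By the min-max principle, this changes
$\log\det(\Id+Q_0)$ by $O(N)$. Outside the exceptional case we obtain $m-1$
copies of $\Pi_\cS$, and the lemma follows.

In the exceptional case, conjugating $h$ replaces $\hat h(s)$ by
$\overline{\hat h(\bar s)}$. So the triangle inequality gives
\[
|\Pi h|^2\asymp\sum_{j\text{ unpaired}}|\Pi_\cS(h_j-h_1)|^2
+\sum_{\substack{j\in\cJ\text{ paired}\\ j\ne1}}|\Pi_{\cS^*}(h_j-h_1)|^2
+|\Pi_{\cS^*}\operatorname{Im}h_1|^2 .
\]
The two sums have $m-2m_0$ and $m_0-1$ terms. The operator
$\Pi_{\cS^*}^*\Pi_{\cS^*}$ has a real kernel. On real functions it therefore
has the same eigenvalues, with half the real multiplicity. Thus the last term
contributes $\frac12\capa\K^*$ to $\kappa$.
\end{proof}

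\begin{Lemma}\label{growth}
For $x\ge y\ge0$ and $k=0,1,2$ we have $|G^{(k)}(x)|\ll N^{k+1/2}\|u\|_y$. For
$|z|\le2y_0$ we have $|G(z)|\le e^{CW}\|u\|_{y_0}$.
\end{Lemma}

\begin{proof}
By (\ref{crude}) and Cauchy's estimates, a polynomial of degree $O(N)$
approximates $G$ within $e^{-2N}|u|$ on $|z-y|\le N$. Expand it in the
orthonormal Legendre polynomials $((2k+1)/N)^{1/2}P_k(w)$ of the interval
$[y,y+N]$, where $w=2(z-y)/N-1$. Laplace's integral gives
$|P_k(w)|\le(|w|+|w^2-1|^{1/2})^k$. By the Cauchy--Schwarz inequality,
\[
|G(z)|\ll N^{1/2}\exp\big(C\sqrt{N|z-y|}\big)\|u\|_y\qquad(|z-y|\le N).
\]
This gives the second claim. For the first, apply it with $x$ in place of $y$
on the circle $|z-x|=1/N$, and use $\|u\|_x\le\|u\|_y$.
\end{proof}

\begin{Lemma}\label{upper}
Uniformly for $y\ge y_0$,
\begin{equation}\label{var}
\sum_{p>e^y}\E\phi_p^2\ll\|u\|_y^2\ll|u|^2+N\sum_{e^y<p\le X}\E\phi_p^2 .
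\end{equation}
Moreover, $\sup_h\PP(|Y-h|\le1)\le\exp(-(\kappa+o(1))N^2)$.
\end{Lemma}

\begin{proof}
Let $\|u\|_y=1$ and $p>e^y$. By (\ref{phi}) and Lemma \ref{growth},
\[
\E\phi_p^2=\frac{|G(\log p)|^2+\re(\chi(p)^2H(\log p))}{2p}+O(Np^{-3/2}),
\]
where $H=\sum G_jG_{j'}$, summed over $j,j'\in\cJ$ with $a_j=-a_{j'}$. If
$\chi^2$ is principal, then $H=0$. On $[y,\infty)$ the functions $|G|^2$ and $H$
and their derivatives are $O(N^2)$. We sum by parts, using the prime number
theorem for progressions modulo $q$ with its classical error term. This gives
\[
\sum_{p>e^y}\E\phi_p^2\,\log p=\tfrac12Q_y(u)+O\big(N^2e^{-c\sqrt y}\big)
=\tfrac12Q_y(u)+o(1),
\]
and (\ref{var}) follows.

Suppose now that $|u|\le N^2$ and $Q_{y_0}(u)\ge N^6$. Choose $y\ge y_0$ with
$Q_y(u)=N^6$. For $p>e^y$, Lemma \ref{growth} gives
$|\phi_p|\ll N^{7/2}P^{-1/2}=o(1)$, and so
$|\E e^{i\phi_p}|\le\exp(-c\,\E\phi_p^2)$. By (\ref{var}) and independence,
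$|\E e^{i\langle u,Y\rangle}|\le\exp(-cN^5)$.

Let $u$ be a standard Gaussian vector in $\mathbb R^n$. The event $|u|>N^2$ has
probability at most $e^{-N^3}$. Hence
\begin{align*}
\PP(|Y-h|\le1)&\ll\E e^{-|Y-h|^2/2}\le\E_u|\E e^{i\langle u,Y\rangle}|
\ll e^{-N^3}+\PP_u\big(Q_{y_0}(u)<N^6\big)\\
&\ll e^{-N^3}+\det(\Id+N^{-6}Q_{y_0})^{-1/2}.
\end{align*}
By Lemma \ref{growth}, $\Id+Q_0\le e^{CW}(\Id+N^{-6}Q_{y_0})$. Since
$nW=o(N^2)$, Lemma \ref{det} completes the proof.
\end{proof}

For the lower bound we use the Sobolev norm
\[
\|\phi\|_*^2=C\sum_{\nu\in\mathbb Z^l}(1+|\nu|)^{2l+4}|c_\nu(\phi)|^2,
\]
where $c_\nu(\phi)$ are the Fourier coefficients of $\phi$. We choose $C$ so
that $\|\phi\|_*$ bounds $2|\phi|$, $|\nabla\phi|$ and the operator norm of the
Hessian at every point. Put $B_p(u)=\|\phi_p\|_*^2$.

Call a set of primes $\A\subset(p_0,X]$ {\it admissible} if it contains all
primes of $(P,X]$. For such a set put
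\[
M=\Id+\sum_{p\in\A}B_p,\qquad\ell_p=\tr(M^{-1}B_p).
\]
Let $M_0$ be the form $M$ of the smallest admissible set. By (\ref{var}),
\begin{equation}\label{M0}
\|u\|_{y_0}^2\ll NM_0(u)\le NM(u).
\end{equation}

\begin{Lemma}\label{small}
The following hold uniformly for admissible $\A$.
\begin{enumerate}
\item[(a)] $M(u)\lesssim|u|^2+\sum_{p\in\A}\E\phi_p^2$, and
$\sum_{p\le P}B_p\le e^{CW}M_0$.
\item[(b)] $\log\det M=\log\det M_0+O(W^2)\le(2\kappa+o(1))N^2$.
\item[(c)] $\sum_{p\in\A,\,p\le P}\ell_p\ll W$, and $\ell_p\ll N^3/p$ for $p>P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\phi_p=\phi_p^\flat+\phi_p^\sharp$, where $\phi_p^\sharp$ consists of
the terms of (\ref{phi}) with $k\ge2$ and $p^k>P$. By Lemma \ref{growth},
\begin{equation}\label{high}
\sum_p\|\phi_p^\sharp\|_*^2\ll N\|u\|_{y_0}^2\sum_p
\Big(\sum_{k\ge2,\ p^k>P}\frac{k^{l+2}}{p^{k/2}}\Big)^2
\ll NP^{-1/4}\|u\|_{y_0}^2 .
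\end{equation}
The trigonometric polynomial $\phi_p^\flat$ has degree $O(y_0)$. Hence
$\|\phi_p^\flat\|_*^2\lesssim\E\phi_p^2+\|\phi_p^\sharp\|_*^2$ for $p>p_0$.
Together with (\ref{high}) and (\ref{var}), this proves the first part of (a).

For $p\le P$ we have $\|\phi_p^\flat\|_*\ll\max_{[0,y_0]}|G|$. So
Lemma \ref{growth}, (\ref{high}) and (\ref{M0}) give the second part of (a).

Suppose that $G$ vanishes at $0$ to order at least $C_1W$, with $C_1$ large.
This imposes $O(W)$ linear conditions on $u$. Lemma \ref{growth} and the Schwarz
lemma then give $\max_{[0,y_0]}|G|\le P^{-1}\|u\|_{y_0}$, whence
$\sum_{p\le P}B_p(u)\le M_0(u)/N$. Thus the eigenvalues $\mu_i\ge0$ of
$M_0^{-1}(M-M_0)$ are at most $e^{CW}$, and all but $O(W)$ of them are at most
$1/N$. Therefore
\[
\log\frac{\det M}{\det M_0}=\sum_i\log(1+\mu_i)\ll W^2,\qquad
\sum_{p\in\A,\ p\le P}\ell_p=\sum_i\frac{\mu_i}{1+\mu_i}\ll W .
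\]
By (a) and (\ref{var}) we have $M_0\lesssim\Id+Q_0$, so Lemma \ref{det} gives
the inequality in (b). Finally, for $p>P$ we have
$B_p(u)\ll Np^{-1}\|u\|_{y_0}^2\ll N^2p^{-1}M(u)$, and $n\ll N$. This completes
(c).
\end{proof}

The following lemma is the main step.

\begin{Lemma}\label{lower}
Let $\A$ be an admissible set which omits $O(N^{3/2-c})$ primes $p\le X$, and
suppose that $\ell_p\le N^{-1/3}$ for all $p\in\A$. Suppose that there are
continuous probability densities $f_p$ on $\T^l$ with $\|f_p-1\|_\infty\le1/2$
such that
\[
\sum_{p\in\A}\|f_p-1\|_\infty^2\lesssim N,\qquad
\Big|M^{-1/2}\sum_{p\in\A}\Big(\Phi_p(0)-\int\Phi_pf_p\Big)\Big|\le1 .
\]
Then
\[
\PP\Big(\Big|Y-\sum_{p\le X}\Phi_p(0)\Big|\le N\Big)
\ge\exp(-(\kappa+o(1))N^2).
\]
\end{Lemma}

\begin{proof}
{\it The primes outside $\A$.} We require $|\theta_p|\le e^{-C_1W}$ for all
omitted $p\le X$, with $C_1$ large. This event has probability at least
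$\exp(-O(WN^{3/2-c}))=e^{-o(N^2)}$. For the factor $\Gamma$, this follows by
covering it with $e^{O(W)}$ translates of the neighbourhood in question. On
this event, Lemma \ref{small}(a) shows that the sum of
$M^{-1/2}(\Phi_p(\theta_p)-\Phi_p(0))$ over the omitted primes has norm at most
$1$. Also $|\sum_{p>X}\Phi_p(\theta_p)|\le1$ with probability at least $1/2$.

By independence, it is enough to prove the stated bound for the set
\[
\mathcal E=\Big\{(\theta_p)_{p\in\A}:
\Big|\sum_{p\in\A}\Big(\Phi_p(\theta_p)-\int\Phi_pf_p\Big)-h\Big|\le N-1\Big\},
\]
uniformly for $|M^{-1/2}h|\le2$. In the rest of the proof $p$ and $p'$ run over
$\A$.

{\it Normalization.} Let $\PP_f$ and $\E_f$ refer to independent $\theta_p$
with densities $f_p$. Put $\Sigma(u)=|u|^2+\sum_p\E_f|\nabla\phi_p|^2$. Since
$\E_f|\nabla\phi_p|^2\ge\frac12\E\phi_p^2$, Lemma \ref{small}(a) gives
$\Id\le\Sigma\le M\lesssim\Sigma$. Define
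\[
\Psi_p=\Sigma^{-1/2}(\Phi_p-\E_f\Phi_p),\qquad
b_p=\Sigma^{-1/2}B_p\Sigma^{-1/2},\qquad\lambda_p=\tr b_p\lesssim\ell_p .
\]
By the hypothesis and Lemma \ref{small}(c),
\begin{equation}\label{lev}
\sum_pb_p\lesssim\Id,\qquad\max_p\lambda_p\lesssim N^{-1/3},\qquad
\sum_p\lambda_p^2\lesssim N^{1/6}.
\end{equation}
Let $J_p$ be the $n\times l$ Jacobian matrix of $\Psi_p$ at $\theta_p$, and put
\[
H_p=J_pJ_p^{\top}-\E_fJ_pJ_p^{\top},\qquad H=\sum_pH_p,\qquad
S=\sum_p\Psi_p(\theta_p).
\]
Then $\Sigma^{-1}+\sum_pJ_pJ_p^\top=\Id+H$. At every point we have
$\Psi_p\Psi_p^\top\le b_p$ and $J_pJ_p^\top\le b_p$. In particular
$-b_p\le H_p\le b_p$, and hence $H_p^2\le\lambda_pb_p$.

{\it Moments.} For a unit vector $a$ and $k\le3$, Hoeffding's inequality and
(\ref{lev}) give $\E_f\langle a,S\rangle^{2k}\lesssim1$. Hence
$\E_f|S|^2\lesssim N$. Diagonalizing $b_p$, we also get
$\E_fb_p(S)^k\lesssim\lambda_p^k$.

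In the next two expansions, every term in which some prime occurs exactly once
has mean zero. Thus
\begin{align*}
\E_f\tr H^4&\le3\sum_{p,p'}\E_f\tr(H_p^2H_{p'}^2)
\le3\tr\Big(\sum_p\lambda_pb_p\Big)^2\lesssim N^{-1/6},\\
\E_f|HS|^2&\le2\sum_{p,p'}\E_f|H_p\Psi_{p'}|^2+\Big|\sum_p\E_fH_p\Psi_p\Big|^2
\lesssim N^{1/6}.
\end{align*}
In the last step we used
$\sum_{p'}|H_p\Psi_{p'}|^2\lesssim\tr H_p^2\le\lambda_p^2$ and
$|\langle a,H_p\Psi_p\rangle|\le\lambda_pb_p(a)^{1/2}$. By Markov's inequality,
with $\PP_f$-probability at least $1/2$ we have
\begin{equation}\label{good}
\begin{gathered}
|S|\lesssim N^{1/2},\qquad\|H\|\lesssim N^{-1/24},\qquad|HS|\lesssim N^{1/12},\\
\sum_pb_p(S)^2\lesssim N^{1/6},\qquad\max_pb_p(S)\lesssim N^{-1/18}.
\end{gathered}
\end{equation}

{\it Moving the phases.} Fix $\theta=(\theta_p)$ satisfying (\ref{good}). For
$v\in\mathbb R^n$ put
\[
T_v\theta=(\theta_p+J_p^\top v)_p,\qquad
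F(v)=\Sigma^{-1}v+\sum_p\Psi_p(\theta_p+J_p^\top v).
\]
By (\ref{lev}) and the Cauchy--Schwarz inequality, $F$ has Lipschitz constant
$\lesssim1$. Taylor's formula gives $F(v)=S+v+Hv+R(v)$, where, for unit vectors
$a$,
\[
|\langle a,R(v)\rangle|\le\sum_pb_p(a)^{1/2}b_p(v)
\lesssim\Big(\sum_pb_p(v)^2\Big)^{1/2}.
\]
Let $|w|\le N^{1/8}$. Then $\max_pb_p(w)\lesssim N^{-1/12}$ and
$\sum_pb_p(w)^2\lesssim N^{1/6}$. By (\ref{good}),
\[
|F(w-S)-w|=|Hw-HS+R(w-S)|\lesssim N^{1/12}.
\]
Moreover, $w-S$ belongs to the set
\[
\mathcal V=\{v:|v|\le N^{2/3},\ \max_pb_p(v)\le1/4\},
\]
which does not depend on $\theta$.

Apply Brouwer's theorem to the map $w\mapsto z+w-F(w-S)$ on the ball
$|w|\le N^{1/8}$. It shows that $F(\mathcal V)$ contains every $z$ with
$|z|\le N^{1/8}/2$. In particular, it contains the ellipsoid
$|\Sigma^{1/2}z-h|\le1$. If $v\in\mathcal V$ and $F(v)$ lies in this ellipsoid,
then $T_v\theta\in\mathcal E$, because $|\Sigma^{-1/2}v|\le N^{2/3}$.

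The map $F$ multiplies volumes by at most $N^{n/3}$. So these $v$ make up a
proportion at least $N^{-n}(\det\Sigma)^{-1/2}$ of $\mathcal V$. By Fubini's
theorem and Lemma \ref{small}(b), there is a fixed $v\in\mathcal V$ with
\begin{equation}\label{fub}
\PP_f(T_v\theta\in\mathcal E)\ge\tfrac12N^{-n}(\det M)^{-1/2}
\ge\exp(-(\kappa+o(1))N^2).
\end{equation}

{\it Return to Haar measure.} In the coordinate $p$, the map $T_v$ adds the
gradient of $\langle v,\Psi_p\rangle$. The Hessian of this function has norm at
most $b_p(v)^{1/2}\le1/2$. So $T_v$ is a product of diffeomorphisms of $\T^l$.
It carries $f_p$ to a density $\tilde f_p$ with
\[
\gamma_p:=\|\tilde f_p-1\|_\infty\ll\|f_p-1\|_\infty+b_p(v)^{1/2},\qquad
\sum_p\gamma_p^2\lesssim N^{4/3}.
\]
For $t>1$ we have
$\int\tilde f_p^{\,t}\le\int e^{t(\tilde f_p-1)}\le e^{t^2\gamma_p^2/2}$.
H\"older's inequality with $t=N^{1/3}$ gives
\[
\PP_f(T_v\theta\in\mathcal E)
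\le\PP(\mathcal E)^{1-1/t}\exp\Big(\frac t2\sum_p\gamma_p^2\Big)
=\PP(\mathcal E)^{1-1/t}e^{o(N^2)}.
\]
Together with (\ref{fub}), this proves the lemma.
\end{proof}

The last lemma is needed only for Theorem \ref{th2}. It provides a point to the
right of which the primes are regularly distributed.

\begin{Lemma}\label{cut}
Let $\chi$ be nonprincipal and let $L(s,\chi)$ have no zeros in $\mathcal H$.
For large $N$ there is $P_1=e^{y_1}\in[N^{1.49},N^{1.497}]$ such that the
functions
\[
\omega(x)=\min\{1,(x-y_1+1/N)^{1/2}\},\qquad
r(x)=e^{-x/2}\sum_{y_1<\log p\le x}\chi(p)\log p
\]
have the following properties.
\begin{enumerate}
\item[(a)] The half-line $(y_1,\infty)$ splits into intervals $I$ with
$|I|\ll N^{-0.501}\inf_I\omega$ and $\sum_{\log p\in I}(\log p)/p\asymp|I|$.
\item[(b)] $|r(x)|\lesssim\omega(x)$ for $y_1\le x\le y_0$.
\item[(c)] $r(x)\ll x^2$ for $x\ge y_1$, and
$|\int_x^{x+\delta}r|\lesssim\delta$ for $x\ge y_0$ and $\delta\asymp N^{-10}$.
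\end{enumerate}
\end{Lemma}

\begin{proof}
We first recall an unconditional result. Let $A(\sigma)$ be the least exponent
such that $\zeta$ has at most $T^{A(\sigma)(1-\sigma)+o(1)}$ zeros of real part
at least $\sigma$ and height at most $T$. Fix $0<\lambda<1$. By Gafni and Tao
\cite[Theorem 1.2]{gt}, we have
$\sum_{x<k\le x+x^\lambda}\Lambda(k)\ge x^\lambda/2$ for all $x\in[U,4U]$ outside
a set of measure at most $U^{\mu+o(1)}$, where
\[
\mu=\inf_{\epsilon>0}\ \sup_{\substack{0\le\sigma<1\\
A(\sigma)\ge(1-\lambda)^{-1}-\epsilon}}
\big((1-\lambda)(1-\sigma)A(\sigma)+2\sigma-1\big).
\]
For $\sigma\le1/2$ we have $A(\sigma)=1/(1-\sigma)$. The estimates listed in
\cite[Table 1]{gt} bound $A(\sigma)$ by $15/(3+5\sigma)$ on $[0.5,0.79]$, by $2$
on $[0.79,0.8]$, by $3/(2\sigma)$ on $[0.8,23/24]$, and by $1$ on $[23/24,1)$.
Hence $\sigma-1/A(\sigma)\le c_0:=49/150$ whenever $A(\sigma)>0$. Since
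$(1-\sigma)A(\sigma)\le1$, the expression in the supremum equals
\[
2\sigma-\lambda-(1-\lambda)\big(1-(1-\sigma)A(\sigma)\big)
\le1+\sigma-1/A(\sigma)-\lambda+O(\epsilon).
\]
Thus $\mu\le1+c_0-\lambda$.

Put $\eta=10^{-3}$, $\alpha=c_0+5\eta$ and
$U=N^{1/(1-\alpha)}=N^{1.4962\dots}$, so that $U^\alpha=U/N$. We shall choose
$P_1\in[U,2U]$. Let $\lambda_i=c_0+(i+2)\eta$ for $i\ge0$. Start with $t_0=0$.
As long as $t_k<U$, put $t_{k+1}=t_k+(4U)^{\lambda_i}$, where $i$ is the least
index with $t_k\le U^{2\lambda_i-c_0-\eta}$. Only exponents $\lambda_i<2/3$
occur, and the minimality of $i$ gives
\begin{equation}\label{steps}
t_{k+1}-t_k\ll U^{-\eta}\big((t_kU/N)^{1/2}+U/N\big).
\end{equation}

There are $O(U^{\lambda_i-c_0-\eta})$ steps with exponent $\lambda_i$. Hence,
for $P_1$ outside a set of measure $U^{1-\eta+o(1)}$, the sum of $\log p$ over
every interval $(P_1+t_k,P_1+t_{k+1}]$ is $\gg t_{k+1}-t_k$. Here the higher
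prime powers are negligible. The Brun--Titchmarsh inequality gives the matching
upper bound. By (\ref{steps}), the logarithms of these intervals satisfy (a).

On the rest of the half-line $\omega\asymp1$, and we take intervals of length
$N^{-0.501}$. They correspond to intervals $(x,x+h]$ with $h\ge x^{0.6}$, in
which the prime number theorem holds by Huxley \cite{hux}. This proves (a).

For (b) we follow Selberg \cite{sel}. Let
$V(y,\delta)=\sum_{y<\log p\le y+\delta}\chi(p)\log p$, where
$1/U\le\delta\le1$ and $0\le y-\log U\le2$. The explicit formula
\cite[Chapter 12]{mv} gives
\[
V(y,\delta)=-\sum_{|\operatorname{Im}\rho|\le U}e^{y\rho}\,
\frac{e^{\delta\rho}-1}\rho+O\big((1+\delta\sqrt U)\log^2U\big),
\]
where the zeros $\rho$ have real part $1/2$. We integrate $|V|^2$ against a
smooth majorant of the range of $y$. There are $O(\log U)$ zeros in each unit
interval, so
\[
\int|V(y,\delta)|^2dy\lesssim\delta U+U\sum_\rho\min(\delta,|\rho|^{-1})^2
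\lesssim\delta U .
\]

Let $\delta'\le\delta$. Up to a piece of length $O(1/U)$, the interval
$(0,\delta']$ is a union of dyadic subintervals of $(0,\delta]$, at most one of
each of $O(\log U)$ lengths. By the Cauchy--Schwarz inequality, the same bound
therefore holds for the integral of $\sup_{\delta'\le\delta}|V(y,\delta')|^2$
over $\log U\le y\le\log2U$. We divide by $\delta U$, sum over dyadic
$\delta\in[1/N,1]$, and apply Markov's inequality. This gives (b) for
$x\le y_1+1$, for at least half of all $P_1\in[U,2U]$. For larger $x$, (b)
follows from the classical conditional bound $r(x)\ll x^2$.

Finally, for $x\ge y_0$ we have
$r(x)=-\sum_\rho e^{(\rho-1/2)x}/\rho+O(1)$. Termwise integration gives
\[
\int_x^{x+\delta}r\ll\delta+\sum_\rho|\rho|^{-1}\min(\delta,|\rho|^{-1})
\ll\delta\log^2N ,
\]
which proves (c).
\end{proof}

\section{Proof of Theorem \ref{th} and Theorem \ref{th2}}\label{secproof}

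\begin{proof}[Proof of Theorem \ref{th}]
Fix a small $\eta>0$. Let $\mathcal B$ be the event
$\max_j\|Z_j\|_\Delta\le N^{1-\delta}$. By (\ref{tail}), the probability of its
complement is negligible in what follows.

For the upper bound take $N=(1-\eta)\log(1/\eps)$. On
$\mathcal B\cap\{\xi\le\eps\}$ we have $\|e^{Z_j-Z_1}-1\|_\K\le\eps e^{o(N)}$.
So each complex coordinate of $e^{-N}Y$ is within $\eps e^{o(N)}$ of $2\pi ik$
for some integer $k$ with $|k|\le N$. Hence $Y$ lies in one of $N^{O(N)}$ fixed
balls of radius $1$. Lemmas \ref{model} and \ref{upper} give
\[
\overline D(\eps)\le\exp(-(\kappa+o(1))N^2).
\]

For the lower bound take $N=(1+\eta)\log(1/\eps)$. Start with the largest
admissible set $\A$. As long as it contains a prime with $\ell_p>N^{-1/3}$,
remove one such prime and recompute $M$ and the $\ell_p$. By
Lemma \ref{small}(c) this prime is at most $P$, so the set stays admissible.
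The removal multiplies $\det M$ by
\[
\det(\Id-M^{-1}B_p)\le e^{-\ell_p}<\exp(-N^{-1/3}).
\]
By Lemma \ref{small}(b), the process stops after
$O(N^{1/3}W^2)\lesssim N^{4/3}$ steps.

All the Euler factors agree at $\theta_p=0$, so $\Phi_p(0)=0=\int\Phi_p$. Thus
Lemma \ref{lower} applies with $f_p=1$, and
\[
\PP(\mathcal B\cap\{|Y|\le N\})\ge\exp(-(\kappa+o(1))N^2).
\]
On this event (\ref{sample}) gives $\|Z_j-Z_1\|_\K\ll N^2e^{-N}$, and hence
$\xi\le e^{-N+o(N)}<\eps$. By Lemma \ref{model},
$\underline D(\eps)\ge\exp(-(\kappa+o(1))N^2)$. It remains to let $\eta\to0$.
\end{proof}

When $d_1=0$ the vectors $\Phi_p(0)$ do not vanish. We shall compensate for
their sum by the choice of the densities $f_p$.

\begin{proof}[Proof of Theorem \ref{th2}]
We begin with the second assertion. If $\chi$ is principal, put $s_0=1$ and
$f(s)=(s-1)(e^{Z_2(s)}-L(s,\chi))$. Otherwise let $s_0\in\mathcal H$ be a zero
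of $L(s,\chi)$, and put $f(s)=e^{Z_2(s)}-L(s,\chi)$. Take $N=\log(1/\eps)$, and
let $\Delta$ contain $\K$ and $s_0$ in its interior.

Suppose that $\xi\le\eps$ and $\|Z_2\|_\Delta\le N^{1-\delta}$. Then
$\|f\|_\K\ll e^{-N}$ and $\|f\|_\Delta\le e^{o(N)}$. Since $\K$ is not polar,
the two-constants theorem gives $|f(s_0)|\le e^{-cN}$. On the other hand,
$|f(s_0)|\gg\exp(-N^{1-\delta})$. For large $N$ this is a contradiction, and
Lemma \ref{model} yields $\overline D(\eps)\le\exp(-N^{2+\delta})$.

Now let $\chi$ be nonprincipal and let $L(s,\chi)\ne0$ in $\mathcal H$. Take
$P_1$ from Lemma \ref{cut}, and let $\A$ be the set of primes in $(P_1,X]$. We
verify the hypotheses of Lemma \ref{lower}. For $\nu=1,2$ put
\[
H_\nu(x)=\frac{|G(x)|^\nu}x,\qquad
\cI_\nu=\int_{y_1}^\infty H_\nu(x)\,dx+e^{-N}|u|^\nu .
\]

{\it Sampling at the primes.} We use the Bernstein--Markov inequality in
$L^\nu[-1,1]$ (see, for example, \cite{mt}). It states that a polynomial $R$ of
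degree at most $k$ satisfies
\[
\big\|\big(\sqrt{1-w^2}+1/k\big)R'(w)\big\|_\nu\ll k\|R\|_\nu .
\]
For $0\le t\le1$ the function $\tilde G(z)=e^{-tz}G(z)$ also satisfies
(\ref{crude}). So there is $b\asymp N$ such that the integrals of
$|\tilde G|^\nu$ and $|\tilde G'|^\nu$ beyond $y_1+b$ are $O(e^{-2N}|u|^\nu)$.
On $[y_1,y_1+2b]$, the functions $\tilde G$ and $\tilde G'$ are within
$O(e^{-2N}|u|)$ of a polynomial of degree $O(N)$ and of its derivative. Hence
\[
\int_{y_1}^\infty\omega^\nu|\tilde G'|^\nu\ll
N^{\nu/2}\int_{y_1}^\infty|\tilde G|^\nu+e^{-N}|u|^\nu .
\]
We integrate over $t$, using $\int_0^1e^{-\nu tx}dt\asymp1/x$ and
$e^{-tx}|G'|\le|\tilde G'|+|\tilde G|$. This gives the first of the estimates
\begin{equation}\label{bern}
\int_{y_1}^\infty\omega^\nu|G'|^\nu\frac{dx}x\ll N^{\nu/2}\cI_\nu,\qquad
\int_{y_1}^\infty\omega|H_\nu'|\ll N^{1/2}\cI_\nu .
\end{equation}
The second follows from the first, by the Cauchy--Schwarz inequality if $\nu=2$.

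On an interval $I$, the function $H_\nu$ differs from its mean by at most
$\int_I|H_\nu'|$. For the partition in Lemma \ref{cut}(a), (\ref{bern}) gives
$\sum_I|I|\int_I|H'_\nu|=o(\cI_\nu)$. Also
$H_\nu(x)\le\int_x^\infty|H_\nu'|$ and $\omega\ge N^{-1/2}$. Therefore
\begin{equation}\label{samp}
\cI_\nu\ll\sum_{p\in\A}\frac{|G(\log p)|^\nu}p+e^{-N}|u|^\nu,\qquad
|G(x)|^\nu\ll Nx\,\cI_\nu\quad(x\ge y_1).
\end{equation}

The terms of (\ref{phi}) with $k\ge2$ contribute $O(t_p)$, where
$t_p=\sum_{k\ge2}|G(k\log p)|p^{-k/2}$. We claim that
\begin{equation}\label{tp}
\sum_{p\in\A}t_p\ll N^{1/2}\cI_1,\qquad\sum_{p\in\A}t_p^2=o(\cI_2).
\end{equation}
The pointwise bound in (\ref{samp}) proves the second estimate. It also shows
that the terms with $k\ge3$ contribute $O(NP_1^{-1/2}\cI_1)$ to the first. By
Lemma \ref{cut}(a) and (\ref{bern}), the terms with $k=2$ contribute
\[
\ll\int_{y_1}^\infty\big(H_1(2x)+N^{-1/2}|H_1'(2x)|\big)dx\ll\cI_1 .
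\]

{\it The numbers $\ell_p$.} The vectors $\pm a_j$, $j\in\cJ$, are distinct. So
the term $k=1$ of (\ref{phi}) has mean square $|G(\log p)|^2/(2p)$. By
(\ref{samp}) and (\ref{tp}), it follows that $\cI_2\ll M(u)$. Further,
\[
B_p(u)\ll\sum_{k\ge1}k^{2l+4}p^{-k}|G(k\log p)|^2 .
\]
The form $|G(k\log p)|^2$ has rank at most $2m$, and by (\ref{samp}) it is
$\ll Nk(\log p)M(u)$. Hence $\ell_p\ll N(\log p)/p$, which is less than
$N^{-1/3}$ for $p\in\A$.

{\it The densities $f_p$.} Let $z_0=\sum_{p\in\A}\Phi_p(0)$, and put
\[
V(x)=e^{x/2}\frac d{dx}\Big(\frac{e^{-x/2}}x\sum_{j\in\cJ}G_j(x)\Big).
\]
Partial summation, (\ref{crude}) and (\ref{tp}) give
\[
\langle u,z_0\rangle=-\re\int_{y_1}^{\log X}r(x)V(x)\,dx+O(N^{1/2}\cI_1).
\]
By (\ref{bern}) we have $\int\omega|V|\ll N^{1/2}\cI_1$. So, by
Lemma \ref{cut}(b), the range $x\le y_0$ contributes $\lesssim N^{1/2}\cI_1$.

Split the remaining range, where $\omega=1$, into intervals of length
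$\asymp N^{-10}$. On each of them replace $V$ by a value of least modulus. In
this range $r\ll N^2$, and $|V'|\ll N^3M(u)^{1/2}$ by Lemma \ref{growth} and
(\ref{M0}). So the replacement changes the integral by $O(N^{-4}M(u)^{1/2})$.
Now Lemma \ref{cut}(c) gives
\begin{equation}\label{mean}
|\langle u,z_0\rangle|\lesssim N^{1/2}\cI_1+N^{-4}M(u)^{1/2}.
\end{equation}

Put $\gamma=N^{1/2}(\log N)^{C_1}$ with $C_1$ large, and consider the densities
\[
f_p(\theta)=1+\re\sum_{j\in\cJ}c_{p,j}e^{-ia_j\cdot\theta},\qquad
|c_{p,j}|\le\gamma p^{-1/2}.
\]
They satisfy $\|f_p-1\|_\infty\le1/2$ and
$\sum_{p\in\A}\|f_p-1\|_\infty^2\lesssim N$. The vectors
$\sum_{p\in\A}\int\Phi_pf_p+M^{1/2}w$, with such $f_p$ and $|w|\le1$, form a
compact convex set. By (\ref{phi}), the maximum of $\langle u,\cdot\rangle$ on
this set is at least
\[
\frac\gamma2\sum_{p\in\A}\frac{|G(\log p)|}p-C\sum_{p\in\A}t_p+M(u)^{1/2}.
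\]
By (\ref{samp}), (\ref{tp}) and (\ref{mean}), this is at least
$\langle u,z_0\rangle$ for every $u$. Hence the set contains $z_0$, and all
hypotheses of Lemma \ref{lower} hold.

{\it Conclusion.} By Lemma \ref{cut}(c) and partial summation, the logarithm of
the Euler product converges to $\log L(s,\chi)$ in $\mathcal H$. Its tail beyond
$X$ is $O(X^{-c})$ on $\K$. Thus $Y_0=e^N(\log L(s,\chi))_{j,s}$ is within
distance $1$ of $\sum_{p\le X}\Phi_p(0)$. Lemmas \ref{lower} and \ref{upper} give
\begin{align*}
\PP(|Y-Y_0|\le N+1)&\ge\exp(-(\kappa+o(1))N^2),\\
\sup_h\PP(|Y-Y_0-h|\le1)&\le\exp(-(\kappa+o(1))N^2).
\end{align*}
We pass from these bounds to $\underline D(\eps)$ and $\overline D(\eps)$ as in
the proof of Theorem \ref{th}, with $\log L(s,\chi)$ in place of $Z_1$ and
$Y-Y_0$ in place of $Y$.
\end{proof}

{\bf Remark.} Theorem \ref{th2} is an equivalence, and it does not decide the
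Riemann hypothesis. It does not cover a zero parameter together with a pair
$\{d,-d\}$. In both theorems $T$ tends to infinity before $\eps$ tends to zero,
and we claim no uniformity in $T$.

\end{document}
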